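\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Sg}{\mathscr S^{(\mathrm g)}}
\newcommand{\Sl}{\mathscr S^{(\mathrm l)}}
\newcommand{\GE}{G_{\mathrm E}}
\newcommand{\GB}{G_{\mathrm B}}
\newcommand{\Hr}{H_{\tilde\rho}}

\title{Tight Bounds for Guessing Attacks on\\ Distributed-Storage Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice stores a password in the form of two hints. Bob, who sees both, must find the password quickly. Eve, who is shown whichever hint helps her more, should need many guesses. Bracher, Hof, and Lapidoth bounded the largest $\rho$-th guessing moment that can be forced on Eve when Bob's moment is constrained. Their bounds differ by a polylogarithmic factor, and by much more when Bob's moment must be close to one. Here this quantity is determined up to a factor that depends only on $\rho$, for every source, all hint sizes, and every constraint that Bob can meet. For memoryless sources the leading constant is found, and it has a phase transition at the Shannon entropy. Eve's exponent is found as a function of Bob's reliability, both when Bob guesses and when he forms a list. The critical sum rate is settled for nonuniform sources, and there guessing and listing give different answers. The finite-blocklength bounds extend to many disks of unequal sizes, some of which may fail.
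\end{abstract}

\section{Introduction}

Let a password $X$ be drawn from a finite set $\X$, together with side information $Y$ that everybody sees. Alice turns $X$, possibly at random, into two hints that can take $m_1$ and $m_2$ values, where $m_1\le m_2$. Bob receives both. Eve receives the one that an accomplice, who knows $X$, finds more useful to her. Each party's ambiguity is the $\rho$-th moment of the number of guesses that the party needs to find $X$. In the list version of the problem, Bob's ambiguity is instead the $\rho$-th moment of the size of a list that is sure to contain $X$. We ask for the largest ambiguity $\mathscr S(U)$ that Alice can force on Eve while keeping Bob's at most $U$.

This model is due to Bracher, Hof, and Lapidoth \cite{BHL}. Write $m=m_1$ and $N=m_1m_2$, and let $\Hr$ be the conditional R\'enyi entropy of order $\tilde\rho=1/(1+\rho)$. In the guessing version their main theorem \cite[Theorem~12 and Corollary~14]{BHL} yields, for $U\ge 1+2^{\rho}N^{-\rho}2^{\rho\Hr}$,
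\begin{equation}\label{eq:old}
\frac{(U-1)m^\rho\wedge 2^{\rho\Hr}}{2^{5\rho}(1+\ln|\X|)^{\rho}}\le\mathscr S(U)\le Um^\rho\wedge 2^{\rho\Hr}.
\end{equation}
These bounds leave three gaps. The first is the logarithmic factor. The second is the difference between $U-1$ and $U$, which is exponential if Bob's ambiguity must approach one exponentially fast. The third is the range of $U$: the lower bound does not cover the strictest feasible constraints, such as $U=1$ when the hints are large enough to determine $X$. We know of no later improvement of \eqref{eq:old}.

Our main result, Theorem~\ref{th:guess}, closes all three gaps. If $Y$ is null and $G$ is the rank of $X$ in order of decreasing probability, it says that for every feasible $U$
\begin{equation}\label{eq:intro}
\mathscr S(U)\asymp \E[G^\rho]\wedge\Bigl(\E\bigl[(G\wedge m\wedge\sqrt{G+L}\,)^\rho\bigr]+(U-1)m^\rho\Bigr).
\end{equation}
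Here $L$ is the largest integer below $N$ with $\E[\lceil(G+L)/N\rceil^\rho]\le U$, and the implied constants depend only on $\rho$. Neither Bob's constraint nor the hint sizes are relaxed. This matters, because one more bit of storage can increase $\mathscr S(U)$ exponentially (Example~\ref{ex:bit}).

For memoryless sources we sharpen the privacy-exponent theorem \cite[Theorem~16]{BHL} in three ways. We find the exponent when Bob's ambiguity must converge at a prescribed speed (Theorem~\ref{th:exp}). We find $\mathscr S(U)$ up to a factor $1+o(1)$ (Theorem~\ref{th:sharp}). We also treat the critical sum rate, which that theorem omits (Theorem~\ref{th:crit}). Finally, we extend \eqref{eq:intro} to many disks of unequal sizes, for which \cite{BHL} gives only a converse.

Several of our tools come from earlier work. Merhav and Arikan \cite{MA} studied a guessing wiretapper in Shannon's cipher system, and we use their device of interleaving attacks. Their exponent is that of $\E[(G\wedge m)^\rho]$ and reappears below. Hanawal and Sundaresan \cite{HS} treated that system for general sources, with a polylogarithmic loss. From \cite{BHL} we take the modular one-time pad, the description of a rank by its remainder, the treatment of the accomplice by counting, and the conversion of guesses into lists. Our uses of Hall's theorem are variants of Hakimi's orientation theorem \cite{Hakimi}. The link between entropy and the projections of a set is classical; see, e.g., \cite{Alon}. The codes for many disks are stacks of ramp schemes \cite{BM}.

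Section~\ref{sec:not} fixes notation, and Section~\ref{sec:tools} develops the combinatorial tools. Section~\ref{sec:main} states the problem and the results, which Section~\ref{sec:disc} discusses and Section~\ref{sec:proofs} proves. Section~\ref{sec:disks} treats disk failures, and Section~\ref{sec:sum} is a summary.

\section{Notation and Preliminaries}\label{sec:not}

The pair $(X,Y)$ has probability mass function (PMF) $P$ on the finite set $\X\times\Y$, and $\rho>0$ is fixed. Logarithms are binary, $[k]=\{1,\dots,k\}$, and $\wedge$ and $\vee$ denote minimum and maximum. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on $\rho$, and $a\asymp b$ if also $b\lesssim a$. We write $a_n\sim b_n$ if $a_n/b_n\to1$.

Given $Y=y$, we name the passwords $1,2,\dots$ in order of decreasing conditional probability. These probabilities are $p_1\ge p_2\ge\cdots$, with $p_i=0$ for $i>|\X|$, and their dependence on $y$ is suppressed. The name of $X$ is $G$. Guessing in this order minimizes the expectation of every nondecreasing function of the number of guesses. For $k>0$ let
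\[
\tau(k)=k^{-\rho}\,\E\bigl[G^\rho\one\{G>k\}\bigr].
\]
We often specify a guessing order by a sequence that may have repetitions; deleting them only helps the guesser. Interleaving $s$ sequences finds $X$ within $s$ times the number of guesses needed by the best of them.

The conditional R\'enyi entropy $\Hr=\Hr(X|Y)$ is defined by
\[
2^{\rho\Hr}=\sum_y\Bigl(\sum_xP(x,y)^{\tilde\rho}\Bigr)^{1+\rho}.
\]
We use Arikan's bounds \cite{Arikan} and a variational formula \cite{BL}:
\begin{gather}
(1+\ln|\X|)^{-\rho}2^{\rho\Hr}\le\E[G^\rho]\le2^{\rho\Hr},\label{eq:arikan}\\
\rho\Hr=\max_Q\bigl(\rho H_Q(X|Y)-D(Q\|P)\bigr).\label{eq:var}
\end{gather}
Here and below $Q$ ranges over the PMFs on the support of $P$.

\section{Words, Views, and Guesses}\label{sec:tools}

In this section $y$ is fixed. A \emph{word} is a pair of hint values $c=(c_1,c_2)\in[m_1]\times[m_2]$, so there are $N$ words. The word $c$ has $J=2$ \emph{views}, one of each \emph{kind}, namely $(1,c_1)$ and $(2,c_2)$. A \emph{strategy} for Eve assigns a guessing order to every view. If the password is $i$ and the word is $c$, her number of guesses $\GE=\GE(i,c)$ is the earliest position of $i$ in the orders of the views of $c$.

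A \emph{slot} of \emph{depth} $j$ is a pair $(c,j)$ with $c$ a word and $j\ge1$. Suppose that Alice gives each slot to at most one password, and encodes a password by choosing one of its slots and storing that slot's word. Then Bob can guess in order of depth, so he needs at most $j$ guesses when the chosen slot has depth $j$.

A \emph{$(w,\ell)$-block} is a set of $w$ words, colored by the residues modulo $\ell$, with the following property: the color of a uniformly drawn word of the set is uniform and is independent of each single view of that word. Let
\[
\psi(k)=\sqrt k\wedge m,\qquad k\ge1.
\]

\begin{lemma}\label{le:geom}
The following hold with $\kappa=4$.
\begin{enumerate}
\item[(P1)] Both $\psi(k)$ and $k/\psi(k)$ are nondecreasing, $\psi(1)=1$, and $\psi(k)=m$ for $k\ge N$. In particular, $\psi(ak)\le a\psi(k)$ for $a\ge1$.
\item[(P2)] Any $k$ words have at least $k/\psi(k)$ views in total. For one kind of view, each view is shared by exactly $m$ words.
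\item[(P3)] The words can be enumerated so that, for all $k\in[N]$, the first $k$ have at most $\kappa k/\psi(k)$ views in total.
\item[(P4)] For every $k\in[N]$ there is a $(w,\ell)$-block with $k/\kappa\le w\le k$ and $\psi(k)/\kappa\le\ell\le\psi(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $k/\psi(k)=\sqrt k\vee(k/m)$, and (P1) follows. If $k$ words have $a$ different first and $b$ different second coordinates, then $k\le ab$ and $a\le m$, so $a\vee b\ge k/\psi(k)$. Each view of the second kind is shared by $m$ words. This proves (P2).

For (P3), enumerate by increasing $c_1\vee c_2$ and let $t=\lceil k/\psi(k)\rceil\le m_2$. There are $(t\wedge m)t\ge k$ words with $c_1\vee c_2\le t$, and they have at most $2t\le4k/\psi(k)$ views.

For (P4), let $\ell=\lfloor\psi(k)\rfloor$. Take the set $[\ell]\times[\ell]$ if $k<m^2$, and $[m]\times[m\lfloor k/m^2\rfloor]$ otherwise. Color by $c_1+c_2$ modulo $\ell$.
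\end{proof}

The rest of this section uses only (P1)--(P4). The next lemma is the basis of Eve's attack. It lets the views share the work of searching through the words.

\begin{lemma}\label{le:hall}
For every enumeration of the words there is a one-to-one map that assigns to the $k$-th word a pair $(v,t)$, where $v$ is a view of that word and $t\le3\psi(k)$ is a positive integer.
\end{lemma}

\begin{proof}
Allow the $k$-th word all such pairs with $t\le\lceil2\psi(k)\rceil$. Among any $s$ words, the last $s'=\lceil s/2\rceil$ have index at least $s'$. By (P2) they have at least $s'/\psi(s')$ views, and by (P1) each of these views occurs in at least $2\psi(s')$ allowed pairs. The $s$ words are thus allowed at least $2s'\ge s$ pairs, and Hall's marriage theorem applies.
\end{proof}

The remaining two lemmas bound Eve's ambiguity from below. We apply the first to measures that are dominated by the joint law of the password and the word.

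\begin{lemma}\label{le:count}
Fix a strategy, and let $\mu$ be a measure of total mass $q$ on the pairs $(i,c)$.
\begin{enumerate}
\item If $\mu(\GE\le t)\le qt/a$ for all positive integers $t$, then $\int\GE^\rho\,d\mu\ge qa^\rho/(1+\rho)$.
\item Suppose that $\mu$ gives password $i$ mass $\mu_i$, where $\mu_1\ge\mu_2\ge\cdots$, and spreads it uniformly over the words of color $i\bmod\ell$ in a $(w,\ell)$-block. Then $\int\GE^\rho\,d\mu\ge\sum_i\mu_i\lceil i/J\rceil^\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Part~1, under $\mu/q$ the variable $\GE$ stochastically dominates the uniform law on $(0,a)$.

In Part~2, let $f_i\le1$ be the fraction of the words $c$ of color $i\bmod\ell$ with $\GE(i,c)\le t$. The law of the view of a given kind is the same for all colors, and each view has only $t$ passwords in its first $t$ positions. Hence $\sum_if_i\le Jt$, and $\mu(\GE\le t)=\sum_i\mu_if_i\le\sum_{i\le Jt}\mu_i$. Thus $\GE$ stochastically dominates $\lceil i/J\rceil$ under $\mu$.
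\end{proof}

\begin{lemma}\label{le:head}
Given a $(w,\ell)$-block, there is a $K\ge1$ and an encoding of the passwords $1,\dots,K$ into the block, with no word used for two of them, such that every strategy satisfies
\[
\E[\GE^\rho\mid Y=y]\gtrsim\sum_{i\le\ell\vee(w/2)}p_i(i\wedge\ell)^\rho,
\]
however the other passwords are encoded.
\end{lemma}

\begin{proof}
The sum equals $S+q\ell^\rho$, where $S=\sum_{i\le\ell}p_ii^\rho$ and $q=\sum_{\ell<i\le w/2}p_i$. It suffices to achieve each term up to a constant factor and to use the better encoding.

Take $K=\ell$ and encode $i$ by a uniform word of color $i\bmod\ell$. By Lemma~\ref{le:count} this achieves $J^{-\rho}S$. If $p_\ell\ge q/\ell$, then $S\ge q\ell^\rho/(1+\rho)$ and we are done.

Otherwise take $K=\lfloor w/2\rfloor$ and list the words of the block color by color. Give one word to each $i\le\ell$. Give $\lceil wp_i/(2q)\rceil$ consecutive words, to be used with equal probability, to each $i$ with $\ell<i\le K$. This takes at most $K+w/2\le w$ words. Since $p_i<q/\ell$ for $i>\ell$, no password gets more than $w/\ell$ words, so the words of a password have at most two colors.

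Let $\mu$ be the joint law restricted to $\ell<i\le K$. Each word has $\mu$-mass at most $2q/w$. A view $v$ that is shared by $w_v$ words of the block is shared by $w_v/\ell$ words of each color. Therefore
\[
\mu(\GE\le t)\le\sum_vt\cdot\frac{2w_v}{\ell}\cdot\frac{2q}{w}=\frac{4Jqt}{\ell},
\]
and Lemma~\ref{le:count} gives $\int\GE^\rho\,d\mu\gtrsim q\ell^\rho$.
\end{proof}

\section{Problem Statement and Main Results}\label{sec:main}

An encoder is a conditional PMF of the hints $(M_1,M_2)\in[m_1]\times[m_2]$ given $(X,Y)$. As in \cite{BHL}, Bob's ambiguity in the guessing and in the list version is
\[
\mathscr A_{\mathrm B}^{(\mathrm g)}=\min_{\GB}\E\bigl[\GB(X|Y,M_1,M_2)^\rho\bigr],\qquad
\mathscr A_{\mathrm B}^{(\mathrm l)}=\E\bigl[|\mathcal L|^\rho\bigr],
\]
where $\mathcal L$ is the set of passwords of positive probability given $(Y,M_1,M_2)$. Eve's ambiguity is
\[
\mathscr A_{\mathrm E}=\min_{G_1,G_2}\E\bigl[G_1(X|Y,M_1)^\rho\wedge G_2(X|Y,M_2)^\rho\bigr].
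\]
The minima are over guessing functions, i.e., bijections from $\X$ to $[|\X|]$ that may depend on the observation. Let $\Sg(U)$ and $\Sl(U)$ be the suprema of $\mathscr A_{\mathrm E}$ over the encoders with $\mathscr A_{\mathrm B}^{(\mathrm g)}\le U$ and with $\mathscr A_{\mathrm B}^{(\mathrm l)}\le U$. Bob can guess the members of his list first, so $\mathscr A_{\mathrm B}^{(\mathrm g)}\le\mathscr A_{\mathrm B}^{(\mathrm l)}$ and $\Sl(U)\le\Sg(U)$.

\subsection{Finite-Blocklength Results}

For a function $L\colon\Y\to\{0,\dots,N-1\}$ let
\[
B(L)=\E\biggl[\Bigl\lceil\frac{G+L(Y)}{N}\Bigr\rceil^\rho\biggr].
\]
In the guessing version Bob's constraint can be met if and only if $U\ge B(0)$ \cite[Lemma~5]{BHL}. For such $U$ define
\[
\Gamma(U)=\max_{L\colon B(L)\le U}\E\Bigl[\bigl(G\wedge\psi(G+L(Y))\bigr)^\rho\Bigr].
\]

\begin{theorem}[Finite-Blocklength Guessing-Version]\label{th:guess}
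For every $P$, all $m_1\le m_2$, and every $U\ge B(0)$,
\begin{equation}\label{eq:main}
\Sg(U)\asymp\E[G^\rho]\wedge\bigl(\Gamma(U)+(U-1)m^\rho\bigr).
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:pfguess}.
\end{proof}

Away from the threshold $B(0)$ the formula simplifies to
\[
\Phi(U)=\E[G^\rho]\wedge\bigl(\E[(G\wedge m)^\rho]+(U-1)m^\rho\bigr).
\]

\begin{corollary}[Simplified Guessing-Version]\label{co:simple}
We always have $\Sg(U)\lesssim\Phi(U)$. If $U\ge1+2^\rho\tau(N/2)$, then
\begin{equation}\label{eq:gamma}
\Gamma(U)\ge2^{-\rho}\,\E[(G\wedge m)^\rho],
\end{equation}
and hence $\Sg(U)\asymp\Phi(U)$.
\end{corollary}

\begin{proof}
The first claim holds because $\psi\le m$. For \eqref{eq:gamma}, take $L=\lfloor N/2\rfloor$. Then $\lceil(G+L)/N\rceil$ is one if $G\le N/2$ and is at most $4G/N$ otherwise. So $B(L)\le1+2^\rho\tau(N/2)$. Moreover, $\psi(G+L)\ge m/2$ by (P1).
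\end{proof}

\begin{theorem}[Finite-Blocklength List-Version]\label{th:list}
Let $r=1+\lfloor\log|\X|\rfloor$ and $N'=\lfloor N/(6\kappa r)\rfloor$, with $\kappa$ as in Lemma~\ref{le:geom}. If $N'\ge1$ and $U\ge1+2^{\rho+1}\tau(N')$, then Bob's constraint can be met, and
\[
\E[(G\wedge m)^\rho]+\Bigl(\frac{\E[G^\rho]}{r}\wedge(U-1)m^\rho\Bigr)\lesssim\Sl(U)\lesssim\Phi(U).
\]
In particular, $\Sl(U)\asymp\Phi(U)$ if also $(U-1)m^\rho\le\E[G^\rho]/r$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:pflist}.
\end{proof}

\subsection{Asymptotic Results}

Now let the source be $(X^n,Y^n)$, drawn IID from $P$, and let $m_j=\lfloor2^{nR_j}\rfloor$ with $0<R_1\le R_2$. The symbols $G$, $\tau$, and $\mathscr S$ refer to the $n$-tuple, while $\Hr$ and $H=H(X|Y)$ refer to one letter. Define
\begin{align*}
E_0(R)&=\max_Q\Bigl(\rho\bigl(H_Q(X|Y)\wedge R\bigr)-D(Q\|P)\Bigr),\\
\lambda^\star&=\min_{Q\colon H_Q(X|Y)\ge R_1+R_2}\Bigl(D(Q\|P)-\rho\bigl(H_Q(X|Y)-R_1-R_2\bigr)\Bigr),
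\end{align*}
where an empty minimum is $+\infty$.

\begin{theorem}[Privacy versus Reliability]\label{th:exp}
For every real $\lambda<\lambda^\star$, in both versions,
\[
\lim_{n\to\infty}\frac1n\log\mathscr S(1+2^{-n\lambda})=\rho\Hr\wedge\bigl(E_0(R_1)\vee(\rho R_1-\lambda)\bigr).
\]
If $\lambda>\lambda^\star$ and $R_1+R_2<\max_QH_Q(X|Y)$, then for large $n$ Bob's constraint cannot be met.
\end{theorem}

\begin{proof}
See Section~\ref{sec:pfexp}.
\end{proof}

For $\lambda\le0$ the formula is that of \cite[Theorem~17]{BHL}. For $\lambda>0$ the bounds \eqref{eq:old}, where they apply, only place the exponent between $\rho\Hr\wedge(\rho R_1-\lambda)$ and $\rho(\Hr\wedge R_1)$.

To state the leading constant, let
\[
h=\frac{m_1m_2}{m_1+m_2},\qquad\beta(d)=\frac1d\sum_{j=1}^dj^\rho,\qquad
\gamma(U)=\sup_{\E[\beta(\Delta)]\le U}\frac{\E[\Delta^\rho]}{1+\rho},
\]
where $\Delta$ ranges over the bounded chance variables with positive integer values.

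\begin{theorem}[Leading Constant]\label{th:sharp}
Let $R_1+R_2>\Hr$ and fix $U>1$. As $n\to\infty$,
\[
\Sg(U)\sim\begin{cases}
\gamma(U)\,h^\rho&R_1<H,\\
(U-1)\,h^\rho&H<R_1<\Hr,\\
\E\bigl[\lceil G/2\rceil^\rho\bigr]&R_1>\Hr.
\end{cases}
\]
If $\rho\ge1$, then $\gamma(U)=U-\rho/(1+\rho)$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:pfsharp}.
\end{proof}

The \emph{privacy-exponent} is the supremum of $\liminf n^{-1}\log\mathscr A_{\mathrm E}$ over the sequences of encoders for which Bob's ambiguity tends to one. It is $-\infty$ if there is no such sequence. It was found in \cite[Theorem~16]{BHL} for $R_1+R_2\ne\Hr$, where it is the same in both versions.

\begin{theorem}[Critical Sum Rate]\label{th:crit}
Let $R_1+R_2=\Hr$. Suppose that for some $y_0$ of positive probability $P(\cdot|y_0)$ is not uniform on its support. Then the privacy-exponent is $\rho R_1$ in the guessing version and $-\infty$ in the list version. In fact, every sequence of encoders has $\liminf\mathscr A_{\mathrm B}^{(\mathrm l)}\ge2$.
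\end{theorem}

\begin{proof}
See Section~\ref{sec:pfcrit}.
\end{proof}

\section{Discussion}\label{sec:disc}

Formula \eqref{eq:intro} corresponds to three attacks. Eve can ignore her hint, which takes $G$ guesses. She can imitate Bob for each value of the smaller hint, which takes at most $m$ times his number of guesses. She can also search the words in the order of the passwords to which Bob decodes them.

The third attack produces the square root. To hide a likely password at no cost to Bob's first guess, Alice must give it several words. Each extra word pushes other passwords down in Bob's order, and $L$ is the number of extra words that she can afford. The $i$ most likely passwords are then Bob's first guess for at most $i+L$ words. By Lemma~\ref{le:hall}, Eve and her accomplice get through these in about $\sqrt{i+L}$ guesses.

\begin{example}[One More Bit]\label{ex:bit}
Let $Y$ be null, let $X^n$ consist of IID biased nonconstant bits, and let $n$ be even. Take $U=1$, so that Bob must decode without error and the two versions coincide.

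If $m_1=m_2=2^{n/2}$, then $L=0$ and $\mathscr S(1)\asymp\E[G^{\rho/2}]$. By \eqref{eq:arikan} and \eqref{eq:var} the exponent is $\max_Q(\rho H(Q)/2-D(Q\|P))$.

If $m_2$ is doubled, then $\tau(N/2)=0$ and $\mathscr S(1)\asymp\E[(G\wedge m)^\rho]$, whose exponent is $E_0(1/2)$. This is strictly larger. Indeed, the first maximum is attained by $Q\propto P^{2/(2+\rho)}$, for which $0<H(Q)<1$ and thus $H(Q)/2<H(Q)\wedge\frac12$.
\end{example}

Theorem~\ref{th:sharp} separates two regimes in which the privacy-exponent has the same form $\rho R_1$. Let $U\downarrow1$ after $n\to\infty$. Below the Shannon entropy, $\Sg(U)/h^\rho$ stays at least $1/(1+\rho)$. Above it, the ratio vanishes. In that regime Eve's ambiguity comes, to first order, from rare passwords that Alice makes hard for Bob as well.

\section{Proofs}\label{sec:proofs}

All ambiguities are averages over $y$ of conditional ambiguities, so encoders and strategies can be chosen separately for each $y$.

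\subsection{A Proof of Theorem~\ref{th:guess}}\label{sec:pfguess}

We begin with achievability, for which we use three encoders.

\textbf{Encoder 1.} Enumerate the words as in (P3), and enumerate the slots by depth and then by word. Give password $i$ the $i$-th slot. Its depth is $\lceil i/N\rceil$, so Bob's ambiguity is at most $B(0)$.

Let $\bar\psi(k)=\psi(k)\vee(km/N)$. By (P1) it equals $\psi(k)$ for $k\le N$ and $km/N$ for $k\ge N$. By (P3), the words of the first $k$ passwords have at most $\kappa k/\bar\psi(k)$ views. So at most $t\kappa k/\bar\psi(k)$ of these passwords have $\GE\le t$. Lemma~\ref{le:count}, applied to the counting measure, gives
\[
\sum_{i\le k}\GE(i)^\rho\gtrsim k\bar\psi(k)^\rho\ge\sum_{i\le k}\bar\psi(i)^\rho,
\]
where $\GE(i)$ is Eve's number of guesses for password $i$. Multiplying by $p_k-p_{k+1}\ge0$ and summing over $k$, we obtain
\begin{equation}\label{eq:enc1}
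\E[\GE^\rho\mid Y=y]\gtrsim\sum_ip_i\bar\psi(i)^\rho.
\end{equation}
Since $\bar\psi(i)\ge im/N$, this implies
\begin{equation}\label{eq:tail}
\Sg(U)\gtrsim m^\rho\tau(N/2).
\end{equation}

\textbf{Encoder 2.} Let $L(\cdot)$ attain $\Gamma(U)$, fix $y$, and write $L=L(y)$. Take a $(w,\ell)$-block from (P4) with $k=L+1$. Reserve its slots of depth one for the passwords $1,\dots,K$, encoded as in Lemma~\ref{le:head}. Give the remaining passwords the remaining slots, one each, in order of depth. Password $i>K$ gets depth $\lceil(w+i-K)/N\rceil\le\lceil(i+L)/N\rceil$.

For each $y$ use whichever of Encoders~1 and~2 gives Eve the larger conditional ambiguity. Bob's ambiguity is then at most $B(L)\le U$. By (P1) and (P4),
\[
\psi(i+L)\le2\bigl(\psi(i)\vee\psi(L+1)\bigr)\le2\bigl(\psi(i)\vee\kappa\ell\bigr).
\]
If $i>w/2$, then $L\le2\kappa i$ and so $\psi(i+L)\le(1+2\kappa)\psi(i)$. Hence
\[
\bigl(i\wedge\psi(i+L)\bigr)^\rho\lesssim\psi(i)^\rho+(i\wedge\ell)^\rho\one\{i\le w/2\}.
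\]
Together with \eqref{eq:enc1} and Lemma~\ref{le:head}, this proves
\begin{equation}\label{eq:enc2}
\Sg(U)\gtrsim\Gamma(U).
\end{equation}
If $U-1\le2^{\rho+1}\tau(N/2)$, then \eqref{eq:tail} and \eqref{eq:enc2} give the lower bound in \eqref{eq:main}. Assume therefore that $U-1>2^{\rho+1}\tau(N/2)$.

\textbf{Encoder 3.} Take a $(w,\ell)$-block from (P4) with $k=N$, so $m/\kappa\le\ell\le m$. Let $\mu_i=p_i\wedge p_\ell$, and let $T$ be the average over $y$ of $\sum_i\mu_ii^\rho$. Fix $\theta\in[0,1]$. Out of the probability $p_i$ of password $i$, encode a portion $\theta\mu_i$ by a uniform word of color $i\bmod\ell$. Encode the rest by Encoder~1.

Bob interleaves his order for Encoder~1, with which he starts, and the passwords of the observed color in increasing order. On the portion handled by Encoder~1 he needs one guess if $i\le N$ and at most $4i/N$ guesses otherwise. On the other portion he needs at most $2\lceil i/\ell\rceil$. Thus
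\begin{align*}
\mathscr A_{\mathrm B}^{(\mathrm g)}-1&\le2^\rho\tau(N/2)+\theta\sum_yP(y)\sum_i\mu_i\bigl(2\lceil i/\ell\rceil\bigr)^\rho\\
&\overset{(a)}{\le}\frac{U-1}{2}+(1+\rho)4^\rho\,\theta\,T\ell^{-\rho},
\end{align*}
where $(a)$ holds because $\lceil i/\ell\rceil\le2i/\ell$ for $i>\ell$, and because $\mu_i$ is constant on $[\ell]$ and $\sum_{i\le\ell}i^\rho\ge\ell^{1+\rho}/(1+\rho)$.

Choose the largest $\theta\le1$ for which the last term is at most $(U-1)/2$. Bob's constraint is met, and Lemma~\ref{le:count} gives
\begin{equation}\label{eq:enc3}
\Sg(U)\ge J^{-\rho}\theta T\gtrsim T\wedge(U-1)m^\rho.
\end{equation}
The proof of \eqref{eq:gamma} did not use the theorem, so we may apply it here. It gives $\E[G^\rho]\le\E[(G\wedge m)^\rho]+T\le2^\rho\Gamma(U)+T$. The right-hand side of \eqref{eq:main} is therefore at most $2^\rho\Gamma(U)+\bigl(T\wedge(U-1)m^\rho\bigr)$. Achievability now follows from \eqref{eq:enc2} and \eqref{eq:enc3}.

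\medskip
\textbf{Converse.} Fix an encoder and a guessing function for Bob whose number of guesses $\GB$ satisfies $\E[\GB^\rho]\le U$. For fixed $y$, let $\phi(c)$ be his first guess on word $c$. Define $L=L(y)$ by requiring that $\phi$ take exactly $N-L$ values.

Over all words, his first $j$ guesses contain at most $(N-L)+(j-1)N=jN-L$ passwords. Hence
\[
\PP[\GB\le j\mid Y=y]\le\PP[G+L\le jN\mid Y=y]\qquad\text{for all }j,
\]
and so $B(L)\le\E[\GB^\rho]\le U$. Thus $L$ is admissible in the definition of $\Gamma(U)$.

Enumerate the words by increasing $\phi(c)$. At most $i+L$ words have $\phi(c)\le i$, so a word with $\phi(c)=i$ has index at most $i+L$. Apply Lemma~\ref{le:hall} to this enumeration. On view $v$, let Eve interleave three sequences:
\begin{enumerate}
\item the passwords $1,2,3,\dots$;
\item a sequence whose $t$-th entry is $\phi(c)$ whenever $c$ is assigned to $(v,t)$;
\item Bob's first guesses for all words with view $v$, then his second guesses for these words, and so on.
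\end{enumerate}
If $\GB=1$, the first two sequences ensure that $\GE\le9\bigl(G\wedge\psi(G+L)\bigr)$. By (P2), the third always ensures that $\GE\le3m\GB$. For $j\ge2$ we have $j^\rho\le(j^\rho-1)/(1-2^{-\rho})$. Therefore
\[
\mathscr A_{\mathrm E}\le9^\rho\,\Gamma(U)+\frac{3^\rho}{1-2^{-\rho}}(U-1)m^\rho.
\]
Using the first sequence alone gives $\mathscr A_{\mathrm E}\le\E[G^\rho]$. \qed

\subsection{A Proof of Theorem~\ref{th:list}}\label{sec:pflist}

The upper bound follows from Corollary~\ref{co:simple}. For the lower bound, take a $(w,\ell)$-block from (P4) with $k=\lfloor N/2\rfloor\ge N/3$. Then $w\ge2N'$ and $m/(3\kappa)\le\ell\le m$.

At least $rN'$ words lie outside the block. We use them for the \emph{default description}
\[
i\mapsto\bigl(i\bmod N',\ \lfloor\log\lceil i/N'\rceil\rfloor\bigr),
\]
which is the one in \cite[Theorem~8]{BHL}. At most $\lceil i/N'\rceil$ passwords have the same description as $i$. So whichever portion of the source is sent by default adds at most $2^\rho\tau(N')\le(U-1)/2$ to $\mathscr A_{\mathrm B}^{(\mathrm l)}-1$.

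First, encode $1,\dots,K$ as in Lemma~\ref{le:head}, which produces lists of size one, and send the rest by default. This gives
\begin{equation}\label{eq:l1}
\Sl(U)\gtrsim\E\bigl[(G\wedge\ell)^\rho\one\{G\le\ell\vee(w/2)\}\bigr].
\end{equation}

Second, for each $y$ let $s\ge\ell$ maximize $p_ss^{1+\rho}$, and let $T^\star$ be the average over $y$ of this maximum. For each $i\le s$, encode a portion $\theta p_s$ of its probability by a uniform word of color $i\bmod\ell$. Send the rest by default. The lists in the block have size at most $2s/\ell$, so they add at most $2^\rho\theta T^\star\ell^{-\rho}$ to Bob's ambiguity. Choose the largest $\theta\le1$ for which this is at most $(U-1)/2$. Lemma~\ref{le:count} gives
\begin{equation}\label{eq:l2}
\Sl(U)\gtrsim\theta T^\star\gtrsim T^\star\wedge(U-1)m^\rho.
\end{equation}

For $i>\ell$ we have $\PP[G=i]\le T^\star i^{-1-\rho}$. Also $\PP[G>w/2]\le\tau(N')\le U-1$. Hence
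\[
\ell^\rho\,\PP[G>\ell\vee(w/2)]\le(T^\star/\rho)\wedge(U-1)m^\rho.
\]
With \eqref{eq:l1} and \eqref{eq:l2} this shows that $\Sl(U)\gtrsim\E[(G\wedge m)^\rho]$. The same bound on $\PP[G=i]$ gives $\E[G^\rho]\le\E[(G\wedge m)^\rho]+rT^\star$. Combining the last two statements with \eqref{eq:l2} proves the theorem. \qed

\subsection{A Proof of Theorem~\ref{th:exp}}\label{sec:pfexp}

For a joint type $Q$, let $\mathcal T_Q$ be its type class and $s_Q$ the size of each nonempty section $\{\mathbf x\colon(\mathbf x,\mathbf y)\in\mathcal T_Q\}$. By the method of types \cite{CK}, there are at most $a_n=(n+1)^{|\X||\Y|}$ types, and
\begin{equation}\label{eq:types}
s_Q=2^{nH_Q(X|Y)+O(\log n)},\qquad P^n(\mathcal T_Q)=2^{-nD(Q\|P)+O(\log n)}.
\end{equation}
Every nondecreasing $f\ge0$ satisfies
\[
\tfrac12\max_QP^n(\mathcal T_Q)f(s_Q/2)\le\E[f(G)]\le\sum_QP^n(\mathcal T_Q)f(a_ns_Q).
\]
The lower bound holds because at least half of each section has $G\ge s_Q/2$. The upper bound is obtained by guessing the sections in order of increasing size.

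It follows that $\E[G^\rho]$ has exponent $\rho\Hr$ and that $\E[(G\wedge m)^\rho]$ has exponent $E_0(R_1)$. By compactness, $\limsup n^{-1}\log\tau(N')\le-\lambda^\star$. If $\lambda<\lambda^\star$, Theorem~\ref{th:list} therefore applies for large $n$, with $r=O(n)$. Its lower bound and $\Phi(U)$ both have the stated exponent, and $\Sl\le\Sg\lesssim\Phi$.

For the last claim, note that $B(0)-1\ge(1-2^{-\rho})\tau(N)$. Since $H_Q(X|Y)$ is concave in $Q$, the minimizer that defines $\lambda^\star$ is a limit of PMFs with $H_Q(X|Y)>R_1+R_2$. The lower bound above then gives $\liminf n^{-1}\log\tau(N)\ge-\lambda^\star$. \qed

\subsection{A Proof of Theorem~\ref{th:sharp}}\label{sec:pfsharp}

\textbf{The case $R_1>\Hr$.} Encode $i$ by a uniform word of color $i\bmod m$ in the block $[m]\times[m]$. Bob's ambiguity is at most $\E[\lceil G/m\rceil^\rho]\le1+2^\rho\tau(m)$, which tends to one by \eqref{eq:arikan}. Eve's is at least $\E[\lceil G/2\rceil^\rho]$ by Lemma~\ref{le:count}. She achieves this value against every encoder by guessing the odd passwords on the first hint and the even ones on the second.

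\medskip
\textbf{A construction for the other cases.} Fix a small $\epsilon>0$. Set aside the words with the last $\lceil\epsilon m_2\rceil$ values of the second hint; there are $N_0\ge\epsilon N$ of them. Any portion of the source that we do not encode explicitly is sent on these words as $G\bmod N_0$. This adds at most $2^\rho\tau(N_0)=o(1)$ to $\mathscr A_{\mathrm B}^{(\mathrm g)}-1$.

Let $m_2'=m_2-\lceil\epsilon m_2\rceil$ and $N_1=m_1m_2'$. Split the other $N_1$ words into $m_1$ \emph{diagonals}, on each of which $c_1-c_2$ is constant modulo $m_1$. Order each diagonal by $c_2$.

Fix $y$. Let $\mu$ be a measure on a set $\A$ of passwords that is dominated by the conditional law and whose atoms are at most $\pi$. Let $q_1\ge\dots\ge q_d>0$ satisfy
\begin{equation}\label{eq:fill}
\mu(\A)\ge\sum_jq_j+\frac{|\A|q_1}{N_1}+dm_1\pi.
\end{equation}
We fill every slot of depth $j\le d$ on the diagonals with mass $q_j/N_1$, going through the slots depth by depth and diagonal by diagonal. The passwords of $\A$ take turns. Each takes consecutive slots until its remaining $\mu$-mass is too small or the diagonal ends. In the first case it leaves less than $q_1/N_1$ unused. The second case occurs at most $dm_1$ times and leaves at most $\pi$ unused. By \eqref{eq:fill}, all the slots get filled. They add at most $\sum_jq_j(j^\rho-1)$ to $\mathscr A_{\mathrm B}^{(\mathrm g)}-1$, conditionally on $y$.

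A password occupies at most $z=\pi N_1/q_d$ consecutive slots of one diagonal. So a guess on a view of the second kind catches at most one slot, and a guess on a view of the first kind catches at most $\lceil z/m_1\rceil$. At most $tV$ slots therefore have $\GE\le t$, where $V=m_1+m_2+z$. The $s$-th smallest value of $\GE$ over the slots is thus at least $s/V$. Since the $q_j$ are nonincreasing, the rearrangement inequality gives
\begin{equation}\label{eq:fillE}
\E[\GE^\rho\mid Y^n=y]\ge\sum_{j=1}^d\frac{q_j}{N_1}\sum_{s=(j-1)N_1+1}^{jN_1}\Bigl(\frac sV\Bigr)^\rho
\ge\Bigl(\frac{N_1}{V}\Bigr)^\rho\sum_{j=1}^dq_j\int_{j-1}^jt^\rho\,dt.
\end{equation}
If $z=o(m_2)$, then $N_1/V\sim(1-\epsilon)h$.

\medskip
\textbf{Achievability for $R_1<H$.} Fix $\Delta$ with $\E[\beta(\Delta)]\le U$, and let $d$ be its largest value. Set $q_j=(1-\epsilon)\E[\one\{\Delta\ge j\}/\Delta]$. Since $H\le\Hr$, we can choose $\xi>0$ with $R_1<H-\xi$ and $H+\xi<R_1+R_2$.

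Let $\A$ consist of the passwords whose conditional probability lies between $2^{-n(H+\xi)}$ and $\pi=2^{-n(H-\xi)}$, and let $\mu$ be the conditional law restricted to $\A$. Then $|\A|/N_1\to0$, $m_1\pi\to0$, and $z=o(m_2)$. By the law of large numbers, \eqref{eq:fill} holds for a set of $y$ whose probability tends to one. Use the construction for these $y$.

Bob's ambiguity is at most $1+(1-\epsilon)(U-1)+o(1)$, which is eventually below $U$. By \eqref{eq:fillE}, Eve's is at least $(1-o(1))(1-\epsilon)^{1+\rho}h^\rho\,\E[\Delta^\rho]/(1+\rho)$. Let $\epsilon\downarrow0$ and optimize over $\Delta$.

\medskip
\textbf{Achievability for $H<R_1<\Hr$.} Take types $Q=Q_n$ that converge to a maximizer in \eqref{eq:var}, and let $d=\lfloor s_Q/(nm_1)\rfloor$. By \eqref{eq:types}, $P^n(\mathcal T_Q)d^\rho=2^{n\rho(\Hr-R_1)+o(n)}\to\infty$. So $d\to\infty$, and for large $n$ there is a $\theta\le1$ with
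\[
\tfrac12\theta P^n(\mathcal T_Q)\beta(d)=(1-\epsilon)(U-1).
\]
For each $y$ at which $\mathcal T_Q$ has a nonempty section $\A$, let $\mu$ be $\theta$ times the conditional law restricted to $\A$. Set $\pi=\mu(\A)/s_Q$ and $q_j=\mu(\A)/(2d)$ for $j\le d$. The last two terms of \eqref{eq:fill} are at most $\mu(\A)n/m_2'$ and $\mu(\A)/n$, so \eqref{eq:fill} holds for large $n$. Moreover, $z\le2m_2/n$.

Bob's ambiguity is again at most $1+(1-\epsilon)(U-1)+o(1)$. Since $\beta(d)\sim d^\rho/(1+\rho)$, \eqref{eq:fillE} shows that Eve's is at least $(1-o(1))(1-\epsilon)^{1+\rho}(U-1)h^\rho$. Let $\epsilon\downarrow0$.

\medskip
\textbf{Converse.} Let $k=\lceil h\rceil$. A set of words with $a$ first and $b$ second coordinates has at most $ab\le h(a+b)$ elements. By Hall's theorem, each word can be assigned its own pair $(v,t)$, with $v$ one of its views and $t\in[k]$.

On view $v$ Eve guesses in rounds of length $k$. In position $t$ of round $j$ she tries Bob's $j$-th guess for the word assigned to $(v,t)$. If she applies a uniformly random cyclic shift to the positions, then $\GE\le(\GB-1)k+S$, with $S$ uniform on $[k]$ and independent of $\GB$. Some fixed shift performs at least as well as the random one.

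Let Bob's order be optimal. Then $\PP[\GB=j]$ is nonincreasing in $j$, so $\GB$ is a mixture of uniform laws on sets $[\Delta]$, with $\E[\beta(\Delta)]\le U$. Given $\Delta$, the variable $(\GB-1)k+S$ is uniform on $[\Delta k]$. Since $\beta(d)\le(1+1/d)^{1+\rho}d^\rho/(1+\rho)$,
\[
\mathscr A_{\mathrm E}\le\E[\beta(\Delta k)]\le(1+1/k)^{1+\rho}k^\rho\gamma(U)\sim\gamma(U)h^\rho.
\]

If $R_1>H$, let $K=\lceil2^{n(H+R_1)/2}\rceil$. Then $K=o(h)$ and $\PP[G>K]\to0$. Eve tries the passwords $1,\dots,K$ before starting the rounds. This gives
\[
\mathscr A_{\mathrm E}\le K^\rho+(K+k)^\rho\,\E\bigl[\GB^\rho\one\{G>K\}\bigr]
\le K^\rho+(K+k)^\rho\bigl(U-1+\PP[G>K]\bigr),
\]
and the right-hand side is asymptotic to $(U-1)h^\rho$.

\medskip
\textbf{The value of $\gamma$.} The difference $\beta(d)-d^\rho/(1+\rho)$ is the average over $j\in[d]$ of $\int_0^1(j^\rho-(j-t)^\rho)\,dt$. For $\rho\ge1$ this integral is nondecreasing in $j$, and it equals $\rho/(1+\rho)$ at $j=1$. So $\gamma(U)\le U-\rho/(1+\rho)$. Equality is approached by taking $\Delta\in\{1,d\}$ with $\E[\beta(\Delta)]=U$ and letting $d\to\infty$. \qed

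\subsection{A Proof of Theorem~\ref{th:crit}}\label{sec:pfcrit}

Let $Z_y=\sum_xP(x,y)^{\tilde\rho}$ and $Z=2^{\rho\Hr}$, so $N^\rho\sim Z^n$. Define $Q(y)=Z_y^{1+\rho}/Z$ and $Q(x|y)=P(x,y)^{\tilde\rho}/Z_y$. Then
\begin{equation}\label{eq:tilt}
P^n(\mathbf x,\mathbf y)=Z^nQ^n(\mathbf y)\,Q^n(\mathbf x|\mathbf y)^{1+\rho}.
\end{equation}
By assumption $Q(\cdot|y_0)$ is not uniform on its support, and $Q\ne P$.

\textbf{Guessing version.} By \eqref{eq:tilt}, $\E[G^\rho]=Z^n\E_Q[W^\rho]$, where $W=G\cdot Q^n(X^n|Y^n)\le1$. We bound $W$ by the dyadic argument of \cite[Lemma~47]{PPV}. Let $\omega(\mathbf y)$ be the largest probability under $Q^n(\cdot|\mathbf y)$ that $\log Q^n(X^n|\mathbf y)$ falls in an interval of unit length. For each $j\ge0$, at most $2^{-j}\omega(\mathbf y)/Q^n(\mathbf x|\mathbf y)$ sequences are between $2^j$ and $2^{j+1}$ times as likely as $\mathbf x$ under this law. Summing over $j$ gives $W\le2\omega(Y^n)$.

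Outside an event of exponentially small $Q^n$-probability, $y_0$ occurs at least $nQ(y_0)/2$ times in $Y^n$. The corresponding terms of $\log Q^n(X^n|Y^n)$ are conditionally IID and bounded, have positive variance, and are independent of the other terms. The Berry--Esseen theorem then gives $\omega(Y^n)=O(n^{-1/2})$. Hence
\[
B(0)-1\le2^\rho N^{-\rho}\E[G^\rho]=O(n^{-\rho/2}).
\]
So $U_n=B(0)\vee(1+1/n)$ tends to one. By Theorem~\ref{th:guess}, $\Sg(U_n)\gtrsim\E[G^\rho]\wedge(m^\rho/n)$, which has exponent $\rho R_1$. No larger exponent is possible, since $\Sg(U)\lesssim Um^\rho$.

\textbf{List version.} We apply the converse argument of Bunte and Lapidoth \cite{BL} to a rare set. Fix $\mathbf y$, and let $l(\mathbf x)$ be the size of the shortest of Bob's $N$ lists that contains $\mathbf x$. Then $\sum_{\mathbf x}1/l(\mathbf x)\le N$, where the sum is over the support.

Since $Q\ne P$, there are subsets $\A$ of the support of $P^n$ with $Q^n(\A)\to1$ and $P^n(\A)\to0$. For the section $\A_{\mathbf y}$, H\"older's inequality and \eqref{eq:tilt} give
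\begin{align*}
\sum_{\mathbf x\in\A_{\mathbf y}}P^n(\mathbf x,\mathbf y)\,l(\mathbf x)^\rho
&\ge N^{-\rho}\Bigl(\sum_{\mathbf x\in\A_{\mathbf y}}P^n(\mathbf x,\mathbf y)^{\tilde\rho}\Bigr)^{1+\rho}\\
&=N^{-\rho}Z^nQ^n(\mathbf y)\,Q^n(\A_{\mathbf y}|\mathbf y)^{1+\rho}.
\end{align*}
Sum over $\mathbf y$, apply Jensen's inequality, and use $|\mathcal L|\ge1$ outside $\A$. This yields
\[
\mathscr A_{\mathrm B}^{(\mathrm l)}\ge1-P^n(\A)+N^{-\rho}Z^nQ^n(\A)^{1+\rho},
\]
and the right-hand side tends to two. \qed

\section{Resilience against Disk Failures}\label{sec:disks}

Now Alice produces $\delta$ hints $M_j\in[m_j]$, where $m_1\le\dots\le m_\delta$. Bob is shown the $\nu$ hints that are worst for him and Eve the $\eta$ hints that are best for her, with $1\le\eta<\nu\le\delta$. Following \cite[Section~7]{BHL},
\begin{gather*}
\mathscr A_{\mathrm B}^{(\mathrm g)}=\min_{\{G_{\mathcal B}\}}\E\Bigl[\max_{|\mathcal B|=\nu}G_{\mathcal B}(X|Y,M_{\mathcal B})^\rho\Bigr],\qquad
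\mathscr A_{\mathrm B}^{(\mathrm l)}=\E\Bigl[\max_{|\mathcal B|=\nu}|\mathcal L_{\mathcal B}|^\rho\Bigr],\\
\mathscr A_{\mathrm E}=\min_{\{G_{\mathcal E}\}}\E\Bigl[\min_{|\mathcal E|=\eta}G_{\mathcal E}(X|Y,M_{\mathcal E})^\rho\Bigr],
\end{gather*}
where $\mathcal L_{\mathcal B}$ is the list based on $(Y,M_{\mathcal B})$.

Let $N=m_1\cdots m_\nu$ and $m=m_1\cdots m_{\nu-\eta}$. For $1\le k\le N$, define $t=t(k)\in[1,m_\nu]$ and $\psi(k)$ by
\begin{equation}\label{eq:psi}
k=\prod_{j\le\nu}(m_j\wedge t),\qquad\psi(k)=\prod_{j\le\nu-\eta}(m_j\wedge t).
\end{equation}
For $k>N$ let $\psi(k)=m$. For two hints this is the earlier $\psi$, and for equal disks it is $k^{1-\eta/\nu}\wedge m$.

Call the sizes \emph{admissible} if $\nu=\delta$, or if each of the numbers $m_1,m_2/m_1,\dots,m_\nu/m_{\nu-1}$ is either one or a power of two that is at least $\delta$. This includes all sizes for which \cite[Theorems~24 and~25]{BHL} provide an encoder.

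\begin{theorem}[Many Disks]\label{th:disks}
With these $N$, $m$, and $\psi$, Theorem~\ref{th:guess}, Corollary~\ref{co:simple}, and Theorem~\ref{th:list} hold for all admissible sizes. The constant $\kappa$ now depends on $\delta$, and the implied constants on $\rho$ and $\delta$. The upper bounds hold for all sizes.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:disks}.
\end{proof}

\begin{corollary}[Privacy-Exponent for Unequal Disks]
Let the source be any finite-alphabet process with conditional R\'enyi entropy-rate $\Hr$, and let $m_j=\lfloor2^{nR_j}\rfloor$ with $0<R_1\le\dots\le R_\delta$. If $R_1+\dots+R_\nu>\Hr$, then in both versions the privacy-exponent is
\[
\rho\bigl((R_1+\dots+R_{\nu-\eta})\wedge\Hr\bigr).
\]
\end{corollary}

\begin{proof}
Round each size down to a power of $2^{\lceil\log\delta\rceil}$. The sizes become admissible and the rates do not change. By \eqref{eq:arikan}, $\tau(N')$ vanishes exponentially, so the lower bound of Theorem~\ref{th:list} applies with $U=1+1/n$. The converse follows from $\mathscr S(U)\lesssim\Phi(U)$.
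\end{proof}

Thus the converse for unequal disks in \cite[Theorem~27]{BHL} has the right exponent.

\section{Summary}\label{sec:sum}

When Bob guesses, the largest ambiguity that can be forced on Eve is given by \eqref{eq:main} up to a factor that depends only on $\rho$. This holds for every source, all sizes of the two hints, and every feasible constraint, and the same formula governs many disks of admissible sizes. For memoryless sources we found the leading constant, the tradeoff with Bob's reliability, and the behavior at the critical sum rate.

Two questions remain open here. In the list version our bounds require $U$ to be somewhat above its smallest feasible value, and they can differ by a factor of order $\log|\X|$ when $(U-1)m^\rho>\E[G^\rho]/r$. Also, Theorem~\ref{th:sharp} does not cover the transition points $R_1=H$ and $R_1=\Hr$.

\appendix
\section{A Proof of Theorem~\ref{th:disks}}\label{app:disks}

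Lemmas~\ref{le:hall}--\ref{le:head}, Corollary~\ref{co:simple}, and Sections~\ref{sec:pfguess} and~\ref{sec:pflist} use the words and views only through (P1)--(P4). The converse needs (P1) and (P2), and the encoders need (P1), (P3), and (P4). A view is now a pair $(\mathcal E,c_{\mathcal E})$ with $|\mathcal E|=\eta$, and its kind is $\mathcal E$. Property (P1) is immediate from \eqref{eq:psi}.

\medskip
\textbf{Achievability.} Let $J=\binom\delta\eta$, $b=\lceil\log\delta\rceil$, and $\kappa=2^{\delta+2b\delta}$. As the words we take a set $\C\subseteq[m_1]\times\dots\times[m_\delta]$ of size $N$ in which any $\nu$ coordinates determine the word. Bob then learns the word whichever hints he is shown. It remains to find such a set that satisfies (P3) and (P4).

Suppose first that $\nu<\delta$, and write $m_j\wedge m_\nu=2^{s_j}$. By admissibility there are integers $0=\sigma_0<\sigma_1<\dots<\sigma_g=s_\nu$ that include every $s_j$ and whose consecutive differences lie in $[b,2b)$. For $i\in[g]$, let $F_i$ be the field with $2^{\sigma_i-\sigma_{i-1}}\ge\delta$ elements, and let $k_i$ be the number of $j\le\nu$ with $s_j\ge\sigma_i$.

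A word is specified by polynomials $f_i$ over $F_i$ of degree less than $k_i$, one for each $i$. Every disk $j$ with $s_j\ge\sigma_i$ stores the value of $f_i$ at a point of its own. So disk $j$ stores $s_j$ bits, and there are $\prod_i|F_i|^{k_i}=N$ words. Exactly $\nu-k_i$ disks store no value of $f_i$. Any $\nu$ disks therefore hold at least $k_i$ values and determine $f_i$.

Let $\C_u$ consist of the words with $f_i=0$ for all $i>u$. Color such a word by all the coefficients of degree at least $\eta$ in $f_1,\dots,f_u$. If $k_i>\eta$, then uniform coefficients of degree below $\eta$ make any $\eta$ values of $f_i$ uniform, whatever the other coefficients are. If $k_i\le\eta$, then $f_i$ does not enter the color. Hence $\C_u$ is a $(w_u,\ell_u)$-block with
\begin{equation}\label{eq:blocks}
w_u=\prod_{j\le\nu}2^{s_j\wedge\sigma_u},\qquad\ell_u=\prod_{j\le\nu-\eta}2^{s_j\wedge\sigma_u}.
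\end{equation}
In particular, $\ell_u=\psi(w_u)$ and $w_u\le2^{2b\nu}w_{u-1}$. For (P4), take the largest $u$ with $w_u\le k$.

For (P3), enumerate the words so that every $\C_u$ is an initial segment, and take the smallest $u$ with $w_u\ge k$. Each view of $\C_u$ occurs with every color, so $\C_u$ has at most $Jw_u/\ell_u\le\kappa k/\psi(k)$ views.

Suppose next that $\nu=\delta$, and let $\C$ be the whole product. Enumerate it by increasing largest coordinate. The coordinates of the first $k$ words are at most $\lceil t(k)\rceil\le2t(k)$, so these words have at most $J2^\eta k/\psi(k)$ views. This is (P3).

For (P4), apply the polynomial construction with $s_j=b\lfloor b^{-1}\log m_j\rfloor$ and $\sigma_i=ib$. It produces a subset of $\C$. With $u=\lfloor b^{-1}\log t(k)\rfloor$, each factor in \eqref{eq:blocks} lies between $2^{-b}(m_j\wedge t(k))$ and $m_j\wedge t(k)$. So $\C_u$ is the required block.

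\medskip
\textbf{Converse.} Showing Bob the first $\nu$ hints cannot increase his ambiguity, and restricting Eve to sets $\mathcal E\subset[\nu]$ cannot decrease hers. We may thus take the words to be the elements of $[m_1]\times\dots\times[m_\nu]$, and it remains to verify (P2). Each view of kind $\{\nu-\eta+1,\dots,\nu\}$ is shared by $m$ words.

Let $(C_1,\dots,C_\nu)$ be uniform on a set of $k$ words, and let $e_j=H(C_j|C_1,\dots,C_{j-1})\le\log m_j$. Sort these numbers as $e_{(1)}\le\dots\le e_{(\nu)}$. Since the $m_j$ are nondecreasing, $e_{(j)}\le\log m_j$. With $t=t(k)$, let $g_j=\log(m_j\wedge t)$. Both the $e_j$ and the $g_j$ sum to $\log k$.

If $e_{(\nu-\eta)}\le\log t$, then $e_{(j)}\le g_j$ for all $j\le\nu-\eta$. Otherwise $e_{(j)}>g_j$ for all $j>\nu-\eta$. In either case, if $\mathcal E$ indexes the $\eta$ largest $e_j$, then
\[
H(C_{\mathcal E})\overset{(a)}{\ge}\sum_{j\in\mathcal E}e_j\ge\sum_{j=\nu-\eta+1}^{\nu}g_j=\log\frac{k}{\psi(k)},
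\]
where $(a)$ holds by the chain rule and because conditioning cannot increase entropy. So the $k$ words have at least $k/\psi(k)$ views of kind $\mathcal E$. \qed

\end{document}
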